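\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lev}{lev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention*}{Convention and Notation}
\numberwithin{equation}{section}

\title[Faithful Homomorphisms in Arbitrary Characteristic]{Faithful Homomorphisms for Products of Polynomials in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

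\begin{document}

\begin{abstract}
We construct explicit homomorphisms that preserve the transcendence degree of products of linear polynomials over an arbitrary field. This gives hitting sets of polynomial size for depth-three circuits of bounded transcendence degree in every characteristic. Such hitting sets were known when the characteristic is zero or large, by Agrawal, Saha, Saptharishi and Saxena, and when the inseparable degree is bounded, by Chatterjee and Saptharishi.

We also treat products of sparse polynomials of bounded individual degree, and products of sums of univariate polynomials. In place of the Jacobian criterion, we use a specialization theorem proved with valuations of maximal rational rank.
\end{abstract}

\subjclass[2020]{68W30, 12F20, 13A18}
\keywords{Algebraic independence, Polynomial identity testing, Positive characteristic, Valuations}

\maketitle

\tableofcontents

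\section{Introduction}

Let $k$ be a field, and let $T_1,\dots,T_m\in k[x]=k[x_1,\dots,x_n]$. A $k$-algebra homomorphism $\Phi$ from $k[x]$ to a domain is \emph{faithful} for $T_1,\dots,T_m$ if the family $\Phi(T_1),\dots,\Phi(T_m)$ has the same transcendence degree over $k$ as the family $T_1,\dots,T_m$. Beecken, Mittmann and Saxena \cite{BMS13} introduced this notion as a tool for polynomial identity testing. If $\Phi$ is faithful, then
\[
P(T_1,\dots,T_m)\neq0\quad\Longrightarrow\quad \Phi\big(P(T_1,\dots,T_m)\big)\neq0
\]
for every polynomial $P$. Suppose that we have a short list of homomorphisms of low degree into a polynomial ring in few variables, and that each family in a given class has a faithful homomorphism on the list. We then obtain a small \emph{hitting set}: a set of points on which no nonzero $P(T_1,\dots,T_m)$ of a given degree vanishes identically.

In characteristic zero, such lists are constructed with the Jacobian criterion, which identifies the transcendence degree with the rank of the matrix $(\partial T_j/\partial x_i)$. In \cite{BMS13}, this is done for sparse polynomials. Agrawal, Saha, Saptharishi and Saxena \cite{ASSS16} treat products of $d$ linear polynomials. They obtain hitting sets in polynomial time whenever the transcendence degree $r$ is bounded, with no bound on $m$. In particular, their theorem covers depth-three circuits $T_1+\dots+T_m$ of bounded transcendence degree. It assumes that the characteristic is zero or larger than $d^r$.

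\medskip

In characteristic $p$, the Jacobian detects only separable independence. For example, if $q>1$ is a power of $p$, the polynomials
\[
x_1,\quad x_1x_2^{q},\quad\dots,\quad x_1x_r^{q}
\]
are algebraically independent, but their Jacobian matrix has rank one. The corresponding field extension has inseparable degree $q^{r-1}$.

Substitutes for the Jacobian criterion were found by Mittmann, Saxena and Scheiblechner \cite{MSS14}, using the de~Rham--Witt complex, and by Pandey, Saxena and Sinhababu \cite{PSS18}, using higher derivatives. From the second of these, Chatterjee and Saptharishi \cite{CS19} construct faithful homomorphisms in positive characteristic for several classes, including products of linear polynomials. Their construction takes polynomial time when the transcendence degree and the inseparable degree are both bounded. In another direction, Saxena and Seshadhri \cite{SS12} give hitting sets over every field for sums of a bounded number of products of linear polynomials.

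These results leave open whether the depth-three theorem of \cite{ASSS16} holds in small characteristic without any hypothesis on inseparability. We prove that it does. For $\alpha\in k$ and $r\ge1$, define
\begin{equation}\label{eq: Phi}
\Phi_\alpha\colon k[x_1,\dots,x_n]\to k[y_1,\dots,y_r],\qquad
x_j\mapsto 1+\sum_{i=1}^{r}(\alpha^{ij}-1)\,y_i .
\end{equation}

\begin{thm}[{Theorem~\ref{thm: linear}}]\label{thm: intro linear}
Let $k$ be any field. Consider families $T_1,\dots,T_m$ of transcendence degree at most $r$, in which each $T_j$ is a product of powers of at most $s$ linear polynomials.
\begin{enumerate}
\item For each such family, $\Phi_\alpha$ is faithful for all but at most $nsr^3$ values of $\alpha$.
\item The polynomials $P(T_1,\dots,T_m)$ of degree at most $D$ arising from such families have an explicit hitting set of size at most $(nsr^3+1)(D+1)^r$.
\end{enumerate}
\end{thm}

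As usual, a small finite field $k$ is first replaced by an extension of polynomial cardinality. The bound in~(1) is polynomial in $r$ as well, and it does not depend on the exponents. The proof also gives a combinatorial criterion for the algebraic independence of products of linear polynomials (Proposition~\ref{prop: criterion}).

Our second result allows nonlinear factors. We say that a polynomial has \emph{interaction degree at most $\delta$} if, for each variable, at most $\delta$ other variables occur together with it in some monomial. The polynomials of interaction degree zero are the sums of univariate polynomials.

\begin{thm}[{Corollary~\ref{cor: sparse} and Theorem~\ref{thm: interaction}}]\label{thm: intro nonlinear}
Fix $r$ and $\delta$, and let $k$ be any field. Let $\cC\subset k[x]$ be one of the following classes:
\begin{enumerate}
\item the $s$-sparse polynomials of individual degree at most $\delta$;
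\item the polynomials of interaction degree at most $\delta$.
\end{enumerate}
In time polynomial in $n$ and $s$, one can construct a homomorphism from $k[x]$ to a polynomial ring in a constant number of variables that is faithful for every family $T_1,\dots,T_m$ of products of members of $\cC$ with transcendence degree at most $r$. The corresponding polynomials $P(T_1,\dots,T_m)$ of degree at most $D$ have a hitting set that can be constructed in time polynomial in $n$, $s$ and $D$.
\end{thm}

With $s=(n+1)^\delta$, class~(1) contains all polynomials of total degree at most $\delta$. Thus the theorem applies to depth-four circuits with bounded bottom fan-in and bounded transcendence degree, whatever their top fan-in. The special case of bounded top fan-in has been studied intensively. Dutta, Dwivedi and Saxena \cite{DDS21} use the Jacobian to obtain quasipolynomial hitting sets in zero or large characteristic, and \cite{PS21,BV22} give polynomial bounds for certain sums of two or three products. We make no priority claim for bounded top fan-in. Our subject is the preservation of transcendence degree, which leaves $m$ and $P$ unrestricted.

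\medskip

The proofs use no derivatives. Algebraic independence of $T_1,\dots,T_r$ is always witnessed by a valuation $\nu$ for which $\nu(T_1),\dots,\nu(T_r)$ are linearly independent. If the $T_j$ are products, then some $r$ of their factors already have linearly independent values. When there are only $r$ variables, this forces $\nu$ to be defined over the algebraic closure of the field generated by the coefficients of these $r$ factors. The value of any further factor then depends only on the algebraic relations among the coefficients of $r+1$ factors. We conclude that a specialization of the coefficients preserves the independence of the $T_j$ as soon as it is injective on the coefficient ring of any $r+1$ factors. This is Theorem~\ref{thm: specialization}. The number of factors, their exponents and the characteristic play no role in it.

Several ingredients are known. The detection of dimension by valuations goes back to Abhyankar \cite{Abh56} and to Bieri and Groves \cite{BG84}. Bases with distinct values are standard in the theory of Newton--Okounkov bodies \cite{KK12}. Proposition~\ref{prop: criterion} is a truncated form of the tropical description of varieties parametrized by monomials in linear forms \cite{AK06,DFS07}, and its flags resemble the chains of linear forms used in \cite{SS12}. The explicit substitutions come from \cite{GR08,SV15,KS01}.

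\medskip

We do not settle the corresponding problem in small characteristic for sparse polynomials of unbounded individual degree, nor for the bounded-occur formulas of \cite{ASSS16}, whose leaves are such polynomials. Viewed as a polynomial in $r$ of its variables, a sparse polynomial can have unboundedly many algebraically independent coefficients, and then Theorem~\ref{thm: specialization} does not give a small seed. It would also be desirable to improve the exponent in Theorem~\ref{thm: intro nonlinear}(1), which is doubly exponential in $r$.

\medskip

Section~\ref{sec: valuations} contains the valuation theory and the specialization theorem. Section~\ref{sec: preliminaries} collects standard facts on faithful homomorphisms. We prove Theorem~\ref{thm: intro linear} in Section~\ref{sec: linear} and Theorem~\ref{thm: intro nonlinear} in Section~\ref{sec: nonlinear}.

\begin{convention*}
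We write $[n]=\{1,\dots,n\}$. For $S\subset[n]$, we write $\bar S$ for its complement and $x_S$ for the variables indexed by $S$. The \emph{$S$-coefficients} of $g\in k[x]$ are its nonzero coefficients as an element of $k[x_{\bar S}][x_S]$.

A polynomial is \emph{linear} if it has degree one; a constant term is allowed. It is \emph{$s$-sparse} if it has at most $s$ monomials. Its \emph{individual degree} is the largest of its degrees in the single variables. A \emph{product} of polynomials may have repeated factors and a nonzero constant factor. The \emph{degree} of a homomorphism between polynomial rings is the largest degree of the image of a variable.

The transcendence degree of a family of polynomials is unchanged by an extension of $k$. When a construction needs $M$ distinct scalars and $k$ has fewer, we replace $k$ by an extension with between $M$ and $M^2$ elements. Running times count field operations.

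Valuations are written additively and take values in totally ordered abelian groups, with $\nu(0)=\infty$. A valuation is \emph{over $K$} if it vanishes on $K^\times$. Elements of an abelian group are \emph{independent} if they are linearly independent over $\Z$.
\end{convention*}

\section{Valuations of Maximal Rational Rank}\label{sec: valuations}

\subsection{Valuations and Algebraic Independence}
We repeatedly use that a finite sum of nonzero elements with pairwise distinct values is nonzero, and that its value is the least of these values.

\begin{lem}\label{lem: independence}
Let $L/K$ be a field extension, and let $T_1,\dots,T_r\in L^\times$. The following are equivalent:
\begin{enumerate}
\item The elements $T_1,\dots,T_r$ are algebraically independent over $K$.
\item There is a valuation $\nu$ of $L$ over $K$ such that $\nu(T_1),\dots,\nu(T_r)$ are independent.
\end{enumerate}
\end{lem}
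\begin{proof}
Assume (2). Distinct monomials in $T_1,\dots,T_r$ have distinct values, so they are linearly independent over $K$. This gives (1).

Assume (1). Send a nonzero element of $K[T_1,\dots,T_r]$ to the lexicographically least exponent vector occurring in it. This defines a valuation of $K(T_1,\dots,T_r)$ over $K$ that sends the $T_j$ to the standard basis of $\Z^r$. By Chevalley's extension theorem \cite[\S3.1]{EP05}, it extends to a valuation of $L$ whose value group contains $\Z^r$.
\end{proof}

\subsection{Extension of Constants}
In the rest of this section, $z=(z_1,\dots,z_r)$ is a tuple of $r\ge1$ indeterminates.

\begin{defn}
A valuation of $K(z)$ over $K$ has \emph{maximal rational rank} if its value group contains $r$ independent elements.
\end{defn}

\begin{lem}\label{lem: basis}
Let $K_0$ be an algebraically closed field, and let $\nu$ be a valuation of $K_0(z)$ over $K_0$ of maximal rational rank. Then $K_0[z]$ has a $K_0$-basis $\cB$ on which $\nu$ is injective.
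\end{lem}
\begin{proof}
We first show that if $\nu(u)=0$, then $\nu(u-c)>0$ for some $c\in K_0$. Otherwise $\nu(u-c)=0$ for all $c\in K_0$. Since $K_0$ is algebraically closed, $u$ is then transcendental over $K_0$, and $\nu$ vanishes on $K_0(u)^\times$. By Lemma~\ref{lem: independence}, the field $K_0(z)$ contains $r$ elements that are algebraically independent over $K_0(u)$. This is impossible, because $K_0(z)$ has transcendence degree $r$ over $K_0$.

It follows that, for nonzero $g,b\in K_0[z]$ with $\nu(g)=\nu(b)$, there is $c\in K_0$ with $\nu(g-cb)>\nu(g)$.

Enumerate the monomials as $g_1,g_2,\dots$. Suppose that $b_1,\dots,b_j$ have distinct values and span the same space as $g_1,\dots,g_j$. Start with $g=g_{j+1}$. As long as $\nu(g)=\nu(b_i)$ for some $i\le j$, subtract from $g$ a multiple of $b_i$ that increases its value. The element $g$ stays nonzero, and the process stops after at most $j$ steps. Let $b_{j+1}$ be the result. Then $\cB=\{b_1,b_2,\dots\}$ is the required basis.
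\end{proof}

For every field extension $L/K_0$, the set $\cB$ is also an $L$-basis of $L[z]$.

\begin{lem}\label{lem: base change}
Let $\nu$ and $\cB$ be as in Lemma~\ref{lem: basis}, and let $L/K_0$ be a field extension. Then $\nu$ has a unique extension $\nu_L$ to a valuation of $L(z)$ over $L$. It is given on $L[z]$ by
\begin{equation}\label{eq: base change}
\nu_L\Big(\sum_{b\in\cB}c_b\,b\Big)=\min\{\nu(b)\mid c_b\neq0\}\qquad(c_b\in L).
\end{equation}
\end{lem}
\begin{proof}
Every extension over $L$ satisfies \eqref{eq: base change}, because the nonzero terms of the sum have distinct values. This proves uniqueness.

For existence, define $\nu_L$ on $L[z]$ by \eqref{eq: base change}. This function satisfies the ultrametric inequality, is invariant under multiplication by $L^\times$, and agrees with $\nu$ on $K_0[z]$. Let $g=\sum c_bb$ and $h=\sum d_bb$ be nonzero, and let $b_0$ and $b_1$ be the basis elements of least value occurring in $g$ and in $h$, respectively. In the sum
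\[
gh=\sum_{b,b'}c_bd_{b'}\,bb',
\]
the term indexed by $(b_0,b_1)$ has value $\nu(b_0)+\nu(b_1)$, and all the other terms have larger value. Hence $\nu_L(gh)=\nu_L(g)+\nu_L(h)$. Therefore $\nu_L$ extends to a valuation of $L(z)$.
\end{proof}

\subsection{The Specialization Theorem}
Let $\varphi\colon A\to A'$ be a homomorphism of $k$-algebras that are domains. We also write $\varphi$ for the induced map $A[z]\to A'[z]$. Let $Q_1,\dots,Q_N\in A[z]$ be nonzero. For $I\subset[N]$, let $A_I\subset A$ be the $k$-subalgebra generated by the coefficients of the $Q_i$ with $i\in I$.

\begin{thm}\label{thm: specialization}
Assume that $\varphi$ is injective on $A_I$ whenever $\#I\le r+1$. Let $a_{ij}\in\Z$, and put
\[
T_j=\prod_{i=1}^N Q_i^{a_{ij}},\qquad T_j'=\prod_{i=1}^N\varphi(Q_i)^{a_{ij}}\qquad(j=1,\dots,r).
\]
If $T_1,\dots,T_r$ are algebraically independent over $\Frac(A)$, then $T_1',\dots,T_r'$ are algebraically independent over $\Frac(A')$.
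\end{thm}
The hypothesis implies $\varphi(Q_i)\neq0$, so the $T'_j$ are well defined.
\begin{proof}
Let $K$ and $K'$ be algebraic closures of $\Frac(A)$ and $\Frac(A')$. For $I\subset[N]$, let $K_I$ be the algebraic closure of $\Frac(A_I)$ in $K$.

\medskip\noindent
\emph{Step 1: extending $\varphi$.}
A homomorphism from a subring of $K$ to an algebraically closed field extends to a valuation ring of $K$, with the maximal ideal as kernel \cite[Lemma~5.19 and Theorem~5.21]{AM69}. Let
\[
\psi\colon\cO\to K'
\]
be such an extension of $\varphi$. Suppose that $\#I\le r+1$. The nonzero elements of $A_I$ are not in $\ker\psi$, so they are units of $\cO$, and $\Frac(A_I)\subset\cO$. Since $\cO$ is integrally closed in $K$, we get $K_I\subset\cO$. Thus $\psi$ restricts to a field embedding $K_I\to K'$.

\medskip\noindent
\emph{Step 2: choosing a valuation.}
The $T_j$ are algebraically independent over $K$. By Lemma~\ref{lem: independence}, there is a valuation $\nu$ of $K(z)$ over $K$ such that $\nu(T_1),\dots,\nu(T_r)$ are independent. These values lie in the group generated by $\nu(Q_1),\dots,\nu(Q_N)$. Hence there is a subset $I\subset[N]$ with $\#I=r$ such that the values $\nu(Q_i)$, $i\in I$, are independent. Fix such an $I$.

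The $Q_i$ with $i\in I$ belong to $K_I[z]$. Therefore the restriction $\nu_0$ of $\nu$ to $K_I(z)$ has maximal rational rank. Let $\cB$ be a basis of $K_I[z]$ as in Lemma~\ref{lem: basis}. Regard $K'$ as an extension of $K_I$ by means of $\psi$, and let $\nu'$ be the extension of $\nu_0$ to $K'(z)$ given by Lemma~\ref{lem: base change}.

\medskip\noindent
\emph{Step 3: comparing values.}
Let $i\in[N]$ be arbitrary, and put $J=I\cup\{i\}$. Since $Q_i\in K_J[z]$, we can write
\[
Q_i=\sum_{b\in\cB}c_b\,b\qquad(c_b\in K_J).
\]
Applying $\psi$ gives $\varphi(Q_i)=\sum_b\psi(c_b)\,\psi(b)$. As $\#J\le r+1$, Step~1 shows that $\psi(c_b)\ne0$ if and only if $c_b\neq0$. Formula \eqref{eq: base change}, applied over $K'$ and over $K$, now gives
\[
\nu'(\varphi(Q_i))=\min\{\nu_0(b)\mid c_b\neq0\}=\nu(Q_i).
\]
Since this holds for every $i$, we have $\nu'(T_j')=\nu(T_j)$ for every $j$. These values are independent, and Lemma~\ref{lem: independence} finishes the proof.
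\end{proof}

\begin{example}
The number $r+1$ cannot be replaced by $r$. Let $A=k[a_0,\dots,a_r]$ be a polynomial ring, and put
\[
Q_0=z_1+\dots+z_r-a_0,\qquad Q_i=z_i-a_i\quad(1\le i\le r).
\]
These polynomials form a basis of the polynomials of degree at most one over $\Frac(A)$, so the quotients $T_j=Q_j/Q_0$ generate $\Frac(A)(z)$ and are algebraically independent. The substitution $a_0\mapsto a_1+\dots+a_r$ is injective on the coefficient ring of any $r$ of the $Q_i$. After this substitution, however, $T_1'+\dots+T_r'=1$.
\end{example}

\section{Preliminaries on Faithful Homomorphisms}\label{sec: preliminaries}

From now on, all homomorphisms are $k$-algebra homomorphisms between domains. A \emph{specialization} of $\Phi$ is a homomorphism of the form $\sigma\circ\Phi$.

\subsection{Basic Properties}

\begin{lem}[{cf.~\cite{BMS13}}]\label{lem: faithful}
Let $T_1,\dots,T_m\in k[x]$, and suppose that $T_1,\dots,T_\rho$ is a maximal algebraically independent subfamily.
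\begin{enumerate}
\item A homomorphism $\Phi$ is faithful for $T_1,\dots,T_m$ if and only if it is injective on $k[T_1,\dots,T_m]$.
\item If some specialization of $\Phi$ sends $T_1,\dots,T_\rho$ to algebraically independent elements, then $\Phi$ is faithful.
\item There is a subset $S\subset[n]$ with $\#S=\rho$ such that $T_1,\dots,T_\rho$ are algebraically independent over $k(x_{\bar S})$.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient of a finitely generated domain over $k$ by a nonzero prime ideal has strictly smaller transcendence degree. This proves~(1). Part~(2) holds because homomorphisms preserve algebraic relations. For~(3), complete $T_1,\dots,T_\rho$ to a transcendence basis of $k(x)$ by adding $n-\rho$ of the variables, and let $\bar S$ be the set of their indices.
\end{proof}

\begin{lem}\label{lem: lifting}
Let $\varphi\colon A\to A'$ be a homomorphism, and let $g_1,\dots,g_l$ be polynomials with coefficients in $A$. If the $\varphi(g_i)$ are linearly (resp.\ algebraically) independent over $\Frac(A')$, then the $g_i$ are linearly (resp.\ algebraically) independent over $\Frac(A)$.
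\end{lem}
\begin{proof}
Linear independence means that the matrix of coefficients has a nonzero $l\times l$ minor. A minor with nonzero image under $\varphi$ is nonzero. For algebraic independence, apply this to every finite set of monomials in the $g_i$.
\end{proof}

\begin{lem}\label{lem: grid}
Let $\Phi\colon k[x]\to k[y_1,\dots,y_c]$ have degree at most $e$, and let $H\subset k$ have $eD+1$ elements. If $F\in k[x]$ has degree at most $D$ and $\Phi(F)\neq0$, then $F$ is nonzero at one of the points
\[
\big(\Phi(x_1)(h),\dots,\Phi(x_n)(h)\big),\qquad h\in H^c.
\]
\end{lem}
\begin{proof}
A nonzero polynomial of degree at most $eD$ does not vanish on all of $H^c$.
\end{proof}

\subsection{Freeing a Set of Variables}
We recall the generator of Shpilka and Volkovich \cite{SV15}.

\begin{const}\label{const: SV}
Fix distinct elements $\lambda_1,\dots,\lambda_n\in k$. Let $L_1,\dots,L_n$ be the univariate polynomials of degree less than $n$ such that $L_j(\lambda_j)=1$ and $L_j(\lambda_i)=0$ for $i\ne j$. Let $G\colon k[x]\to R$ be a homomorphism. For $c\ge0$, define
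\[
G^{[c]}\colon k[x]\to R[u_1,v_1,\dots,u_c,v_c],\qquad x_j\mapsto G(x_j)+\sum_{l=1}^c v_l\,L_j(u_l).
\]
Up to renaming variables, we have $(G^{[c]})^{[c']}=G^{[c+c']}$. For $S\subset[n]$, define
\[
G_S\colon k[x]\to R[x_S],\qquad
x_j\mapsto\begin{cases}x_j&\text{if }j\in S,\\ G(x_j)&\text{if }j\notin S.\end{cases}
\]
\end{const}

\begin{lem}\label{lem: SV}
If $\#S\le c$, then $G_S$ is a specialization of $G^{[c]}$.
\end{lem}
\begin{proof}
Write $S=\{j_1,\dots,j_\rho\}$. For $l\le\rho$, substitute $u_l\mapsto\lambda_{j_l}$ and $v_l\mapsto x_{j_l}-G(x_{j_l})$. For $l>\rho$, substitute $u_l,v_l\mapsto0$.
\end{proof}

\section{The Case of Linear Factors}\label{sec: linear}

Let $W\subset k[x]$ be the space of polynomials of degree at most one, and let $1\le r\le n$. For linear factors, the valuation in the proof of Theorem~\ref{thm: specialization} can be made explicit. This leads to much better bounds.

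\subsection{Review of Rank Condensers}
Formula \eqref{eq: Phi} makes sense for $\alpha$ in any field extension $L$ of $k$, and it defines a homomorphism $\Phi_\alpha\colon k[x]\to L[y_1,\dots,y_r]$. The next lemma is due to Gabizon and Raz \cite{GR08}. We give the short proof in our normalization.

\begin{lem}\label{lem: GR}
Let $w_0,\dots,w_r\in W$ be linearly independent. There is a nonzero polynomial $\Delta\in k[t]$ of degree at most $nr(r+1)/2$ such that $\Phi_\alpha(w_0),\dots,\Phi_\alpha(w_r)$ are linearly independent over $L$ whenever $\alpha\in L$ and $\Delta(\alpha)\neq0$.
\end{lem}
\begin{proof}
Put $x_0=1$ and $y_0=1-y_1-\dots-y_r$. The elements $y_0,\dots,y_r$ are linearly independent, and $\Phi_\alpha(x_j)=\sum_{i=0}^r\alpha^{ij}y_i$ for $0\le j\le n$. For $w=\sum_{j=0}^nc_jx_j$, put $\tilde w(t)=\sum_jc_jt^j$. Then
\[
\Phi_\alpha(w)=\sum_{i=0}^r\tilde w(\alpha^i)\,y_i .
\]
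The assertion depends only on the span of the $w_l$. We may therefore assume that the degrees $d_l=\deg\tilde w_l$ satisfy $d_0<\dots<d_r$. Put
\[
\Delta(t)=\det\big(\tilde w_l(t^i)\big)_{0\le i,l\le r}.
\]
The term of this determinant indexed by a permutation $\sigma$ has degree $\sum_i i\,d_{\sigma(i)}$. By the rearrangement inequality, the identity is the only permutation that maximizes this sum. Hence $\Delta$ is nonzero, of degree $\sum_i i\,d_i\le nr(r+1)/2$.
\end{proof}

\subsection{A Criterion for Algebraic Independence}
Let $\Lambda\subset W$ be a finite set consisting of $1$ and of linear polynomials. Consider $r$ products
\[
T_j=c_j\prod_{\ell\in\Lambda\setminus\{1\}}\ell^{\,a_{\ell j}}\qquad(c_j\in k^\times,\ a_{\ell j}\in\Z_{\ge0},\ j=1,\dots,r).
\]

\begin{defn}
A \emph{flag} is a linearly independent sequence $w=(w_0,\dots,w_r)$ of elements of $\Lambda$, one of which is $1$. The \emph{level} $\lev(\ell)$ of $\ell\in\Lambda$ is the largest $i\in\{1,\dots,r\}$ such that $\ell$ lies in the $k$-span of $w_i,\dots,w_r$. If there is no such $i$, we put $\lev(\ell)=0$.

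Let $M_w$ be the $r\times r$ integer matrix with entries
\[
(M_w)_{ij}=\sum_{\ell\in\Lambda\setminus\{1\},\ \lev(\ell)=i}a_{\ell j},
\]
where $i$ runs over the indices with $w_i\neq1$, and $j=1,\dots,r$.
\end{defn}

We have $\lev(w_i)=i$ for all $i$. The determinant of $M_w$ is always taken in $\Z$, whatever the characteristic of $k$.

\begin{lem}\label{lem: soundness}
Let $w$ be a flag with $\det M_w\neq0$. Let $L/k$ be a field extension, and let $\pi\colon k[x]\to L[y_1,\dots,y_r]$ be a homomorphism of degree at most one. Assume that, for every $\ell\in\Lambda$ of level zero, the polynomials
\[
\pi(\ell),\ \pi(w_1),\ \dots,\ \pi(w_r)
\]
are linearly independent over $L$. Then $\pi(T_1),\dots,\pi(T_r)$ are algebraically independent over $L$.
\end{lem}
\begin{proof}
Let $i_0$ be the index with $w_{i_0}=1$. The hypothesis for $\ell=w_0$ shows that $\pi(w_0),\dots,\pi(w_r)$ form a basis of the polynomials of degree at most one in $L[y]$. Since $\pi(w_{i_0})=1$, the ring $L[y]$ is the polynomial ring in the $\pi(w_i)$ with $i\neq i_0$.

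Choose real numbers $\gamma_0<\dots<\gamma_r$ such that $\gamma_{i_0}=0$ and the other $\gamma_i$ are linearly independent over $\Q$. Give $\pi(w_i)$ the weight $\gamma_i$, and let $\nu$ be the valuation over $L$ that sends a polynomial to the least weight of its monomials in these coordinates.

We claim that $\nu(\pi(\ell))=\gamma_{\lev(\ell)}$ for every $\ell\in\Lambda$. If $\ell$ has level $i\ge1$, then it is a linear combination of $w_i,\dots,w_r$ in which $w_i$ occurs. If $\ell$ has level zero, then $\pi(w_0)$ occurs in the expansion of $\pi(\ell)$, by hypothesis. The claim follows in both cases. Consequently,
\[
\nu(\pi(T_j))=\sum_{i\neq i_0}(M_w)_{ij}\,\gamma_i .
\]
These $r$ numbers are independent because $\det M_w\neq0$. Now apply Lemma~\ref{lem: independence}.
\end{proof}

\begin{prop}\label{prop: criterion}
The polynomials $T_1,\dots,T_r$ are algebraically independent over $k$ if and only if there is a flag $w$ with $\det M_w\neq0$.
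\end{prop}
\begin{proof}
Suppose that such a flag exists. If $\ell$ has level zero, then $\ell,w_1,\dots,w_r$ are linearly independent. By Lemma~\ref{lem: GR}, the homomorphism $\Phi_t$ over $L=k(t)$ satisfies the hypothesis of Lemma~\ref{lem: soundness}. Hence the $\Phi_t(T_j)$ are algebraically independent, and so are the $T_j$.

Conversely, suppose that the $T_j$ are algebraically independent. Let $b_{ji}$ be indeterminates, let $K$ be the field they generate over $k$, and consider the generic substitution
\[
\pi\colon k[x]\to K[y_1,\dots,y_r],\qquad x_j\mapsto b_{j0}+\sum_{i=1}^rb_{ji}y_i .
\]
It has the following properties.
\begin{enumerate}
\item[(a)] The polynomials $\pi(T_1),\dots,\pi(T_r)$ are algebraically independent over $K$.
\item[(b)] If at most $r+1$ elements of $W$ are linearly independent over $k$, then their images under $\pi$ are linearly independent over $K$.
\end{enumerate}
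For~(a), choose $S$ as in Lemma~\ref{lem: faithful}(3). A suitable homomorphism $k[b]\to k[x_{\bar S}]$ turns $\pi$ into the map that renames $x_S$ as $y$ and fixes $x_{\bar S}$. Thus (a) follows from Lemma~\ref{lem: lifting}. For~(b), we may enlarge the given set to have exactly $r+1$ elements, since $r\le n$. A suitable homomorphism $k[b]\to k[t]$ turns $\pi$ into $\Phi_t$. Thus (b) follows from Lemmas~\ref{lem: GR} and~\ref{lem: lifting}.

By~(a) and Lemma~\ref{lem: independence}, there is a valuation $\nu$ of $K(y)$ over $K$ such that the $\nu(\pi(T_j))$ are independent. The elements $\pi(\ell)$, $\ell\in\Lambda$, are nonzero and lie in a $K$-vector space of dimension $r+1$. Since elements with distinct values are linearly independent, they take at most $r+1$ distinct values. These values include $\nu(1)=0$, and they generate a group of rank at least $r$. Hence there are exactly $r+1$ of them, say
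\[
\gamma_0<\gamma_1<\dots<\gamma_r .
\]
Choose $w_i\in\Lambda$ with $\nu(\pi(w_i))=\gamma_i$, taking $w_{i_0}=1$ for the index $i_0$ with $\gamma_{i_0}=0$. The $\pi(w_i)$ form a basis of the polynomials of degree at most one in $K[y]$. In particular, $w=(w_0,\dots,w_r)$ is a flag.

Let $\ell\in\Lambda$ and $i\ge1$. Expanding $\pi(\ell)$ in this basis, we see that $\nu(\pi(\ell))\ge\gamma_i$ if and only if $\pi(\ell)$ lies in the $K$-span of $\pi(w_i),\dots,\pi(w_r)$. By~(b), this holds if and only if $\ell$ lies in the $k$-span of $w_i,\dots,w_r$. Therefore $\nu(\pi(\ell))=\gamma_{\lev(\ell)}$, and
\[
\nu(\pi(T_j))=\sum_{i\ne i_0}(M_w)_{ij}\,\gamma_i .
\]
The left-hand sides are independent, so the columns of $M_w$ are independent. This means $\det M_w\neq0$.
\end{proof}

\begin{rem}
Levels are computed by linear algebra over $k$. A flag is therefore a certificate of independence that can be checked in polynomial time, even if $r$ is unbounded and the exponents are written in binary. Thus, over finite fields, algebraic independence of products of linear polynomials given in factored form is in $\mathrm{NP}$. For general circuits, Guo, Saxena and Sinhababu \cite{GSS19} place the problem in $\mathrm{AM}\cap\mathrm{coAM}$.
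\end{rem}

\subsection{Faithful Homomorphisms and Hitting Sets}
In the following statement, $r$ is any positive integer.

\begin{thm}\label{thm: linear}
Let $T_1,\dots,T_m\in k[x]$ have transcendence degree at most $r$, and suppose that each $T_j$ is a product of powers of at most $s$ linear polynomials.
\begin{enumerate}
\item The homomorphism $\Phi_\alpha$ is faithful for $T_1,\dots,T_m$ for all but at most $nsr^3$ elements $\alpha\in k$.
\item Let $H_0,H\subset k$ have $nsr^3+1$ and $D+1$ elements, respectively. Every nonzero $F\in k[T_1,\dots,T_m]$ of degree at most $D$ in $x$ is nonzero at one of the points
\[
\Big(1+\sum_{i=1}^r(\alpha^{ij}-1)h_i\Big)_{1\le j\le n},\qquad \alpha\in H_0,\ h\in H^r .
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) After renumbering, let $T_1,\dots,T_\rho$ be a maximal algebraically independent subfamily. We may assume $\rho\ge1$. We have $\rho\le\min(r,n)$. Let $\Phi'_\alpha$ be the map \eqref{eq: Phi} with $\rho$ in place of $r$. It is the specialization of $\Phi_\alpha$ obtained by setting $y_{\rho+1}=\dots=y_r=0$. By Lemma~\ref{lem: faithful}(2), it suffices to bound the number of $\alpha$ for which $\Phi'_\alpha(T_1),\dots,\Phi'_\alpha(T_\rho)$ are algebraically dependent.

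Let $\Lambda$ consist of $1$ and of the linear factors of $T_1,\dots,T_\rho$, so that $\#\Lambda\le\rho s+1$. By Proposition~\ref{prop: criterion}, there is a flag $w=(w_0,\dots,w_\rho)$ with $\det M_w\neq0$. Since $w_\rho$ has positive level, at most $\rho s$ elements $\ell\in\Lambda$ have level zero. For each of them, apply Lemma~\ref{lem: GR} to the linearly independent sequence $\ell,w_1,\dots,w_\rho$. Outside a set of at most
\[
\rho s\cdot\frac{n\rho(\rho+1)}2\le nsr^3
\]
values of $\alpha$, the homomorphism $\Phi'_\alpha$ satisfies the hypothesis of Lemma~\ref{lem: soundness}. This proves~(1).

\medskip\noindent
(2) By~(1), $\Phi_\alpha$ is faithful for some $\alpha\in H_0$. Then $\Phi_\alpha(F)\neq0$ by Lemma~\ref{lem: faithful}(1), and we apply Lemma~\ref{lem: grid}.
\end{proof}

\section{The Case of Nonlinear Factors}\label{sec: nonlinear}

\subsection{Reduction to Boundedly Many Factors}We first put Theorem~\ref{thm: specialization} in a form that applies to polynomials in $n$ variables.

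\begin{defn}
Let $\cC\subset k[x]$ and $r\ge1$. A homomorphism is \emph{$r$-faithful on products from $\cC$} if it is faithful for every finite family of products of members of $\cC$ whose transcendence degree is at most $r$.
\end{defn}

\begin{prop}\label{prop: reduction}
Let $\cC\subset k[x]$, and let $G\colon k[x]\to R$ be a homomorphism. Assume that, for every $S\subset[n]$ with $\#S\le r$ and all $Q_0,\dots,Q_r\in\cC$, the map $G$ is injective on the $k$-algebra generated by the $S$-coefficients of $Q_0,\dots,Q_r$. Then $G^{[r]}$ is $r$-faithful on products from $\cC$.
\end{prop}
\begin{proof}
Let $T_1,\dots,T_m$ be such a family, and let $T_1,\dots,T_\rho$ be a maximal algebraically independent subfamily. We may assume $1\le\rho\le r$. We may also drop the constant factors of the $T_j$. Choose $S$ as in Lemma~\ref{lem: faithful}(3).

We apply Theorem~\ref{thm: specialization}, with $\rho$ in place of $r$, to
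\[
A=k[x_{\bar S}],\qquad z=x_S,\qquad \varphi=G|_A\colon A\to R,
\]
and to the members of $\cC$ that occur as factors of $T_1,\dots,T_\rho$. Its hypothesis holds by assumption. The induced map $A[z]\to R[z]$ is $G_S$. Hence $G_S(T_1),\dots,G_S(T_\rho)$ are algebraically independent over $\Frac(R)$, and in particular over $k$. By Lemmas~\ref{lem: SV} and~\ref{lem: faithful}(2), $G^{[r]}$ is faithful for the family.
\end{proof}

\subsection{Bounded Individual Degree}
We use the following form of Perron's degree bound.

\begin{thm}[{\cite{Plo05}, \cite[\S2]{BMS13}}]\label{thm: Perron}
Let $h_1,\dots,h_l$ be polynomials over an arbitrary field, of degree at most $d$, where $d\ge1$. If they are algebraically dependent, then they satisfy a nonzero polynomial relation of degree at most $d^{\,l}$ over that field.
\end{thm}

Fix $r,\delta\ge1$, and put
\[
C=(r+1)(\delta+1)^r,\qquad E=(C\delta)^C,\qquad B=E(E+1)^C .
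\]
Since $E\ge C$ and $E\ge\delta$, we have $B\ge C(\delta+1)^C$.

\begin{thm}\label{thm: individual}
Let $\cC\subset k[x]$ be a set of polynomials of individual degree at most $\delta$ that contains all $S$-coefficients of its members, for every $S\subset[n]$. Let $G\colon k[x]\to R$ be a homomorphism with the following property:
\begin{equation}\label{eq: hitting}
g_1,\dots,g_B\in\cC,\quad \deg P\le B,\quad P(g_1,\dots,g_B)\neq0
\quad\Longrightarrow\quad G\big(P(g_1,\dots,g_B)\big)\neq0,
\end{equation}
where $P$ ranges over the polynomials in $B$ variables over $k$. Then $G^{[C+r]}$ is $r$-faithful on products from $\cC$.
\end{thm}
\begin{proof}
If $\#S\le r$, then any $r+1$ members of $\cC$ have at most $C$ $S$-coefficients in total, and these belong to $\cC$. By Proposition~\ref{prop: reduction} and Lemma~\ref{lem: faithful}(1), it suffices to show that $G^{[C]}$ is faithful for every family of at most $C$ members of $\cC$.

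Let $g_1,\dots,g_\rho$ be a maximal algebraically independent subfamily of such a family. We may assume $1\le\rho\le C$. By Lemma~\ref{lem: faithful}(3), there is $U\subset[n]$ with $\#U=\rho$ such that the $g_i$ are algebraically independent over $k(x_{\bar U})$. Regard the products
\[
g_1^{e_1}\cdots g_\rho^{e_\rho}\qquad(e_1+\dots+e_\rho\le E)
\]
as polynomials in $x_U$, and form the matrix over $k[x_{\bar U}]$ whose rows are their coefficient vectors. It has at most $(E+1)^C$ rows, and these are linearly independent. Let $\Delta$ be a nonzero minor that involves all the rows.

The $g_i$ have at most $C(\delta+1)^C\le B$ $U$-coefficients in total. Each entry of the matrix is a polynomial of degree at most $E$ in them. Hence $\Delta$ is a polynomial of degree at most $B$ in at most $B$ members of $\cC$. By \eqref{eq: hitting}, we have $G(\Delta)\neq0$.

It follows that the polynomials $h_i=G_U(g_i)\in R[x_U]$ satisfy no nonzero relation of degree at most $E$ over $\Frac(R)$. They have degree at most $C\delta$ in $x_U$. By Theorem~\ref{thm: Perron}, they are algebraically independent over $\Frac(R)$. Lemmas~\ref{lem: SV} and~\ref{lem: faithful}(2) now show that $G^{[C]}$ is faithful for the given family.
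\end{proof}

For sparse polynomials, condition \eqref{eq: hitting} is met by a standard variant of the Kronecker substitution.

\begin{lem}[{cf.~\cite{KS01}}]\label{lem: KS}
Let $M\ge1$ and $d\ge2$. In time polynomial in $n$, $M$ and $\log d$, one can construct a homomorphism $G\colon k[x]\to k[u,t]$, of degree polynomial in the same quantities, that kills no nonzero $M$-sparse polynomial of individual degree less than $d$.
\end{lem}
\begin{proof}
Put $N=nM\lceil\log_2d\rceil$, and let $p_1,\dots,p_N$ be the first $N$ primes. Choose distinct $\mu_1,\dots,\mu_N\in k$. Let $e_{lj}\in[0,p_l)$ be the residue of $d^{\,j-1}$ modulo $p_l$. Define $G(x_j)$ to be the polynomial of degree less than $N$ in $u$ that equals $t^{e_{lj}}$ at $u=\mu_l$ for every $l$.

Let $g\neq0$ be as in the statement. The integers $\sum_ja_jd^{\,j-1}$ attached to the monomials $x^a$ of $g$ are distinct and lie in $[0,d^n)$. Fix one of them. The product of its differences with the others is a nonzero integer of absolute value less than $2^N$. Hence some $p_l$ divides none of these differences. Under the substitution $x_j\mapsto t^{e_{lj}}$, the fixed monomial is sent to a power of $t$ that no other monomial of $g$ is sent to. Thus $G(g)$ is nonzero at $u=\mu_l$.
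\end{proof}

\begin{cor}\label{cor: sparse}
Fix $r,\delta\ge1$, and let $\cC$ be the set of $s$-sparse polynomials of individual degree at most $\delta$. In time polynomial in $n$ and $s$, one can construct a homomorphism into a polynomial ring in $2(C+r+1)$ variables, of degree polynomial in $n$ and $s$, that is $r$-faithful on products from $\cC$.

Consequently, one can construct in time polynomial in $n$, $s$ and $D$ a hitting set for all polynomials $P(T_1,\dots,T_m)$ of degree at most $D$, where the $T_j$ are products of members of $\cC$ and have transcendence degree at most $r$.
\end{cor}
\begin{proof}
The set $\cC$ contains the $S$-coefficients of its members. Let $P(g_1,\dots,g_B)$ be as in \eqref{eq: hitting}. Each of its monomials is a product of at most $B$ monomials of the $g_i$. It is therefore $(Bs+1)^B$-sparse, and it has individual degree at most $B\delta$. Take $G$ from Lemma~\ref{lem: KS} with $M=(Bs+1)^B$ and $d=B\delta+1$, and apply Theorem~\ref{thm: individual}. The hitting set is given by Lemmas~\ref{lem: faithful}(1) and~\ref{lem: grid}.
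\end{proof}

\subsection{Bounded Interaction Degree}
In this subsection, the factors may have arbitrary degree. Let $O\colon k[x]\to k$ be evaluation at the origin. Then $O^{[c]}$ is a homomorphism of degree at most $n$ into a polynomial ring in $2c$ variables.

\begin{thm}\label{thm: interaction}
Let $r\ge1$ and $\delta\ge0$, and let $\cC$ be the set of polynomials of interaction degree at most $\delta$. Put
\[
C'=(r+1)(r\delta+1),\qquad c=C'(1+C'\delta).
\]
Then $O^{[c+r]}$ is $r$-faithful on products from $\cC$.

Consequently, there is an explicit hitting set of size at most $(nD+1)^{2(c+r)}$ for all polynomials $P(T_1,\dots,T_m)$ of degree at most $D$, where the $T_j$ are products of members of $\cC$ and have transcendence degree at most $r$.
\end{thm}
For products of sums of univariate polynomials, the bound is $(nD+1)^{4r+2}$.
\begin{proof}
Let $Q\in\cC$ and $\#S\le r$. Outside $x_S$, at most $r\delta$ variables occur in a monomial of $Q$ together with a variable of $x_S$. Every $S$-coefficient of $Q$ is a polynomial in these variables, except possibly the constant coefficient $Q|_{x_S=0}$. The variables and $Q|_{x_S=0}$ belong to $\cC$. Hence the $S$-coefficients of any $r+1$ members of $\cC$ lie in an algebra generated by at most $C'$ members of $\cC$. By Proposition~\ref{prop: reduction} and Lemma~\ref{lem: faithful}(1), it suffices to show that $O^{[c]}$ is faithful for every family of at most $C'$ members of $\cC$.

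Let $g_1,\dots,g_\rho$ be a maximal algebraically independent subfamily of such a family. Choose $U\subset[n]$ with $\#U=\rho$ such that the $g_i$ are algebraically independent over $k(x_{\bar U})$. Write
\[
g_i=g_i'+g_i'',\qquad g_i''=g_i|_{x_U=0}.
\]
Let $V$ be the union of $U$ and the set of indices of the variables that occur in some $g_i'$. Every monomial of $g_i'$ contains a variable of $x_U$, so
\[
\#V\le\rho+\rho^2\delta\le c .
\]
Since $g_i''\in k[x_{\bar U}]$, the $g_i'$ are algebraically independent over $k(x_{\bar U})$, and hence over $k(x_{V\setminus U})$. The map $O_V$ sets the variables outside $V$ to zero. Therefore
\[
O_V(g_i)-g_i'\in k[x_{V\setminus U}],
\]
and the $O_V(g_i)$ are algebraically independent as well. By Lemmas~\ref{lem: SV} and~\ref{lem: faithful}(2), $O^{[c]}$ is faithful for the family. This proves the first assertion. The second follows from Lemmas~\ref{lem: faithful}(1) and~\ref{lem: grid}.
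\end{proof}

\end{document}
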